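# A direct proof of sparse domination for generalized Hörmander operators and their iterated commutators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the pointwise sparse bound of Ibáñez-Firnkorn and Rivera-Ríos for iterated commutators of operators with an Orlicz–Hörmander kernel. The stopping cubes are the Calderón–Zygmund cubes of one explicit integrable function. The proof works directly from the $L^2$ bound and the kernel condition. It uses no maximal operator and assumes no weak type estimate.

## 1. Introduction

### The theorem

Cubes in $\mathbb R^n$ are half-open, with sides parallel to the axes. We write $\ell(Q)$ for the side length, $\lambda Q$ for the concentric dilate, and $\langle g\rangle_Q$ or $g_Q$ for the mean over $Q$.

A *dyadic lattice* is the union of a two-sided sequence of grids of congruent cubes, each obtained by bisecting the previous one, such that every bounded set lies in one of the cubes. A family $\mathcal S$ of cubes is *$\eta$-sparse* if there are disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|\ge\eta|Q|$.

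A *Young function* is a convex function $A:[0,\infty)\to[0,\infty)$ with $A(0)=0$ that is not identically zero. Put
$$
\bar A(t)=\sup_{s>0}\,(st-A(s)),\qquad
\|g\|_{A,Q}=\inf\{\lambda>0:\langle A(|g|/\lambda)\rangle_Q\le1\}.
$$

Let $T$ be a bounded linear operator on $L^2(\mathbb R^n)$, with norm $\|T\|$. Assume that $T$ has a kernel $K$, locally integrable off the diagonal, so that
$$
Tg(x)=\int K(x,y)g(y)\,dy\qquad\text{for a.e. }x\notin\operatorname{supp}g
$$
whenever $g$ is bounded with compact support. By mollification, it is enough to assume this for $g\in C_c^\infty$. We call $T$ an *$\bar A$-Hörmander operator with constant $H$* if
$$
\sum_{k\ge1}|2^kQ|\,\big\|(K(x,\cdot)-K(z,\cdot))\chi_{2^kQ\setminus2^{k-1}Q}\big\|_{\bar A,2^kQ}\le H \tag{1}
$$
for all cubes $Q$ and all $x,z\in\frac12Q$, and the same holds for the transposed kernel. The iterated commutators are $T_b^0=T$ and $T_b^mf=b\,T_b^{m-1}f-T_b^{m-1}(bf)$.

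**Theorem.** *There are dyadic lattices $\mathcal D_1,\dots,\mathcal D_{3^n}$ with the following property. Let $A$ be a Young function, $T$ an $\bar A$-Hörmander operator with constant $H$, and $m\ge0$ an integer. Let $f$ be bounded with compact support and let $b\in L^1_{\rm loc}$. Then there are $\frac1{2\cdot3^n}$-sparse families $\mathcal S_j\subset\mathcal D_j$ such that, almost everywhere,*
$$
|T_b^mf|\le C\sum_{j=1}^{3^n}\sum_{h=0}^m\binom mh\sum_{Q\in\mathcal S_j}|b-b_Q|^{m-h}\,\big\|(b-b_Q)^hf\big\|_{A,Q}\,\chi_Q, \tag{2}
$$
*where $C=c_n(m+1)\big(H+A^{-1}(1)\|T\|\big)$.*

This contains Theorem 1.1 of Ibáñez-Firnkorn and Rivera-Ríos [7], including its constant. That theorem also assumes a size condition on $K$ and a growth condition $A\in\mathcal Y(p_0,p_1)$. Its constant is a multiple of $\max\{c_{A,p_0},c_{A,p_1}\}(H+\|T\|)$. The growth condition includes $c_{A,p_1}\ge1$ and $c_{A,p_1}A(1)\ge1$. By convexity $A(c_{A,p_1})\ge1$, so $A^{-1}(1)\le c_{A,p_1}$.

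### Earlier proofs

For Calderón–Zygmund operators and $m=0$, pointwise sparse bounds are due to Conde-Alonso and Rey [4] and to Lerner and Nazarov [14]. Dini kernels were treated by Lacey [9], by Hytönen, Roncal and Tapiola [6], and by Lerner [11]. Li [17] treated $L^r$-Hörmander kernels. Lerner, Ombrosi and Rivera-Ríos [16] treated first order commutators.

The proof in [7] uses Lerner's grand maximal truncation operator. To bound that operator it needs the weak $(1,1)$ and $L^p$ bounds for $T$, Kolmogorov's inequality, a Cotlar type inequality, the Orlicz maximal theorem and an interpolation lemma.

The simplest earlier route that I know is that of Lerner and Ombrosi [15], whose Theorem 3.3 allows Orlicz averages. It was put in abstract form in [12] and applied to iterated commutators in [8, 13]. In the present setting its recursive step has four parts:

1. Prove that $T$ is of weak type $(1,1)$, at least locally.
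2. Prove a weak type bound for the Orlicz maximal operator, and deduce one for a sharp maximal truncation operator.
3. Form an exceptional set from level sets of these three operators, and decompose its indicator function.
4. Apply the weak type bound for $T$ again inside every stopping cube, to find a point at which two localizations of $T$ are both small.

Proofs based directly on the Calderón–Zygmund decomposition are known for sparse *bilinear forms* [1, 3]. Laukkarinen and Lorist [10] recently deduced form bounds for commutators from form bounds for $T$, with $L^r$ averages. The conclusions of these works are not pointwise.

### What is new

The contribution is the proof of the Lemma in Section 3, which replaces all four parts above.

The classical proof of the weak $(1,1)$ inequality [2, 5] builds an integrable function from a Calderón–Zygmund decomposition and ends with Chebyshev's inequality. We keep that function, called $W$ below, and stop on its averages.

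A level set of $Tg$ carries information about $Tg$ only, and parts 2–4 are needed to pass from there to the truncations $T(g\chi_{(3P)^c})$. The function $W$ already majorizes these truncations on the stopping cubes $P$, up to a term handled by the $L^2$ bound. The same stopping rule also controls the Orlicz averages of $g$. So there are no maximal operators, no exceptional set and no selection of points.

The rest of the scheme is known, and is proved below for completeness. The recursion comes from [9, 11], the treatment of the symbol from [7, 16], the use of the oscillation of the far part from [15], and the $3^n$ lattices from [14]. I do not claim the removal of the size and growth conditions as new, since the method of [15] also permits it.

## 2. Normalization and standard facts

In Sections 2–4 we take $b$ locally bounded, so that $T$ acts only on bounded functions with compact support. Section 5 checks that the same proof applies to all $b\in L^1_{\rm loc}$.

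Functions may take values in $\mathbb C^N$ with the Euclidean norm. The operator $T$ acts coordinatewise, which does not change its $L^2$ norm.

Replacing $A(t)$ by $A(at)$ multiplies $\|\cdot\|_{A,Q}$ by $a$ and divides both $H$ and $A^{-1}(1)$ by $a$. This leaves (2) unchanged. Since (2) is also homogeneous in $T$, we may assume
$$
A(1)=1,\qquad H+\|T\|=1 .
$$

**Orlicz averages.** Now $A(t)\le1$ exactly when $t\le1$. Jensen's inequality and convexity give
$$
\langle|g|\rangle_Q\le\|g\|_{A,Q}\le\max\{1,\langle A(|g|)\rangle_Q\},
\qquad
\langle A(|g|)\rangle_Q\le\|g\|_{A,Q}\ \text{ if }\|g\|_{A,Q}<1. \tag{3}
$$

**The kernel.** From $st\le A(s)+\bar A(t)$ we get $\langle|\phi||g|\rangle_Q\le2\|\phi\|_{\bar A,Q}\|g\|_{A,Q}$. Apply this on each annulus in (1), with $Q=2P$. For $x,z\in P$ we obtain
$$
\int_{(2P)^c}|K(x,y)-K(z,y)|\,|g(y)|\,dy\le2\sup_{k\ge1}\|g\|_{A,2^kP},
$$
and likewise for the transposed kernel. This has two consequences.

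**(K1)** If $g=0$ on $3P$, then $|Tg(x)-Tg(z)|\le2\sup_{k\ge1}\|g\|_{A,2^kP}$ for a.e. $x,z\in P$.

**(K2)** If $v=0$ outside a cube $I$ and $\int v=0$, then $\int_{(3I)^c}|Tv|\le2\int|v|$.

The first is immediate. For the second, let $z$ be the centre of $I$ and write $Tv(x)=\int_I(K(x,y)-K(x,z))v(y)\,dy$. Then use Fubini's theorem and the transposed estimate with $g=1$.

**Calderón–Zygmund cubes.** Fix a dyadic lattice $\mathcal D$ and call its cubes dyadic. For $0\le w\in L^1(\mathbb R^n)$, let $\mathrm{CZ}(w)$ be the family of maximal dyadic cubes $P$ with $\langle w\rangle_P>1$. We use its usual properties:

- The cubes are disjoint, and their total measure is at most $\int w$.
- Every dyadic cube on which $w$ has mean greater than $1$ lies in one of them.
- Each of them satisfies $\langle w\rangle_P\le2^n$, by comparison with its parent.
- $w\le1$ a.e. outside their union, by Lebesgue's differentiation theorem.

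## 3. The stopping lemma

Put $\varepsilon=9^{-n-1}$ and $C_n=2^n(3^{n/2}+4)$.

**Lemma.** *Let $Q\in\mathcal D$. Suppose that $g$ vanishes outside $3Q$ and that $\|g\|_{A,3Q}\le\varepsilon$. Then there is a family $\mathcal P$ of disjoint dyadic subcubes of $Q$, of total measure at most $|Q|/2$, such that*
$$
\Big|Tg-\sum_{P\in\mathcal P}\chi_P\,T(g\chi_{3P})\Big|\le C_n\qquad\text{a.e. on }Q .
$$

**Proof.** *The cubes.* Let $I$ range over $\mathrm{CZ}(A(|g|))$ and write
$$
g=u+\sum_Iv_I,\qquad v_I=(g-\langle g\rangle_I)\chi_I .
$$
By (3), $|u|\le2^n$. Also $\int|u|\le\int|g|$ and $\sum_I\int|v_I|\le2\int|g|$. Define
$$
\boxed{\;W=|Tu|^2+\sum_I\Big(2\chi_{3I}+|Tv_I|\,\chi_{(3I)^c}\Big).\;}
$$
The $L^2$ bound and (K2) give
$$
\int W\le2^n\int|g|+2\cdot3^n\int A(|g|)+4\int|g|. \tag{4}
$$
By (3), each integral on the right is at most $\varepsilon|3Q|$. Hence $\int W\le4\cdot9^n\varepsilon|Q|\le|Q|/2$. Let $\mathcal P$ consist of the cubes of $\mathrm{CZ}(W)$ that meet $Q$. Their total measure is at most $|Q|/2$, so they lie in $Q$.

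*Outside the cubes.* Every subseries of $\sum v_I$ converges in $L^2$, and hence satisfies $|T\sum v_I|\le\sum|Tv_I|$ a.e. A point where $W\le1$ lies in no $3I$. Therefore
$$
|Tg|\le|Tu|+\sum_I|Tv_I|\le1+W\le2\qquad\text{a.e. on }\{W\le1\}. \tag{5}
$$
This proves the assertion on $Q\setminus\bigcup\mathcal P$.

*Inside a cube.* Fix $P\in\mathcal P$. We must bound $G=T(g\chi_{(3P)^c})$ on $P$. We bound its mean and its oscillation, both by the following observation:
$$
\text{if }3I\text{ meets }P,\text{ then }\ell(I)\le\ell(P). \tag{6}
$$
Indeed, $3I$ is a union of dyadic cubes of side $\ell(I)$ on which $W\ge2$. Each of these lies in a cube of $\mathrm{CZ}(W)$, so one that meets $P$ lies in $P$.

*The mean.* Given two dyadic cubes, either the smaller lies in the triple of the larger, or each misses the triple of the other. (This is clear for cubes of equal size. In general, pass to an ancestor of the smaller one.) So by (6), every $I\not\subset3P$ satisfies $I\cap3P=3I\cap P=\emptyset$. It follows that
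$$
g\chi_{(3P)^c}=u-u\chi_{3P}+\sum_{I\not\subset3P}v_I,
$$
and that $|G|\le1+W+|T(u\chi_{3P})|$ a.e. on $P$. By Cauchy–Schwarz and the $L^2$ bound,
$$
\langle|G|\rangle_P\le1+2^n+2^n3^{n/2}.
$$

*The oscillation.* Let $k\ge1$. The cube $2^kP$ meets at most $2^n$ dyadic cubes $R$ of its own size, and each of them satisfies $3R\supset P$. By (6), no such $R$ lies in a cube $I$, so $\langle A(|g|)\rangle_R\le1$. Thus $\langle A(|g|)\rangle_{2^kP}\le2^n$, and $\|g\|_{A,2^kP}\le2^n$ by (3). Now (K1) gives
$$
|G(x)-G(z)|\le2^{n+1}\qquad\text{for a.e. }x,z\in P .
$$

Averaging in $z$, we conclude that $|G|\le\langle|G|\rangle_P+2^{n+1}\le C_n$ a.e. on $P$. $\square$

## 4. Proof of the theorem

For $Q\in\mathcal D$ put
$$
F_Q=\chi_Q\,T_b^m(f\chi_{3Q}),\qquad
B_Q=\sum_{h=0}^m\binom mh|b-b_{3Q}|^{m-h}\,\big\|(b-b_{3Q})^hf\big\|_{A,3Q}.
$$

**One step.** Fix $Q$, and write $\beta=b-b_{3Q}$ and $a_h=\|\beta^hf\|_{A,3Q}$. Consider the $\mathbb C^{m+1}$-valued function
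$$
g=\frac{\varepsilon}{m+1}\Big(\frac{\beta^hf\chi_{3Q}}{a_h}\Big)_{h=0}^m,
$$
where a coordinate with $a_h=0$ is taken to be zero. By the triangle inequality, $\|g\|_{A,3Q}\le\varepsilon$. Let $\mathcal P(Q)$ be the family given by the Lemma.

Commutators do not change when a constant is subtracted from the symbol, so
$$
T_b^m\phi=\sum_{h=0}^m(-1)^h\binom mh\beta^{m-h}\,T(\beta^h\phi).
$$
Hence, on $Q$,
$$
F_Q-\sum_{P\in\mathcal P(Q)}F_P=\sum_{h=0}^m(-1)^h\binom mh\beta^{m-h}\Big[T(\beta^hf\chi_{3Q})-\sum_{P\in\mathcal P(Q)}\chi_P\,T(\beta^hf\chi_{3P})\Big].
$$
Since $3P\subset3Q$, the Lemma bounds the $h$-th bracket by $Ca_h$, where $C=(m+1)C_n/\varepsilon$. Therefore
$$
|F_Q|\le C\,B_Q\chi_Q+\sum_{P\in\mathcal P(Q)}|F_P|\qquad\text{a.e.} \tag{7}
$$

**Iteration.** Choose $Q_0\in\mathcal D$ containing $\operatorname{supp}f$. Let $\mathcal F_0$ consist of $Q_0$ and the maximal dyadic cubes disjoint from $Q_0$. These cubes partition $\mathbb R^n$. The parent of each $Q\in\mathcal F_0$ contains $Q_0$, so $\operatorname{supp}f\subset3Q$. Thus $T_b^mf=\sum_{Q\in\mathcal F_0}F_Q$.

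Put $\mathcal F_{k+1}=\bigcup_{Q\in\mathcal F_k}\mathcal P(Q)$ and $\mathcal F=\bigcup_k\mathcal F_k$. The cubes of $\mathcal F_k$ cover at most a fraction $2^{-k}$ of each cube of $\mathcal F_0$. So at almost every point the iteration of (7) ends after finitely many steps, and
$$
|T_b^mf|\le C\sum_{Q\in\mathcal F}B_Q\chi_Q\le C\sum_{Q\in\mathcal F}B_Q\chi_{3Q}\qquad\text{a.e.} \tag{8}
$$
The sets $Q\setminus\bigcup\mathcal P(Q)$, $Q\in\mathcal F$, are disjoint and have measure at least $|Q|/2$. Hence $\mathcal S=\{3Q:Q\in\mathcal F\}$ is $\frac1{2\cdot3^n}$-sparse.

**Sorting into lattices.** Consider the grid of $\mathcal D$ with side $s$, and place the origin at one of its vertices. The triples of its cubes are $s(a+[0,3)^n)$, $a\in\mathbb Z^n$. They form $3^n$ grids, one for each residue $r$ of $a$ modulo $3$. Bisecting the grid with residue $r$ gives the grid with residue $2r$ at scale $s/2$.

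Since $r\mapsto2r$ is a bijection of $(\mathbb Z/3\mathbb Z)^n$, these grids link up into $3^n$ two-sided sequences, with unions $\mathcal D_1,\dots,\mathcal D_{3^n}$. Every cube of $\mathcal D$ lies in a cube of each $\mathcal D_j$, so each $\mathcal D_j$ is a dyadic lattice. With $\mathcal S_j=\mathcal S\cap\mathcal D_j$, inequality (8) is (2). $\square$

## 5. Unbounded symbols

For $b\in L^1_{\rm loc}$ the functions $b^hf$ need not belong to $L^2$. The expression $T(b^hf)$ then refers, as usual, to the extension of $T$ to $L^1$.

The existence of this extension follows from what we have proved. Estimates (4) and (5) use only the $L^2$ bound and (K2), and require no smallness of $g$. They therefore also hold for the decomposition made with $A(t)=t$. This gives
$$
|\{|Tg|>2\}|\le|\{W>1\}|\le4\cdot3^n\|g\|_{L^1}
$$
for bounded $g$ with compact support. By homogeneity, $T$ extends uniquely to a linear map on $L^1$ that sends norm convergent sequences to sequences converging in measure.

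Properties (K1) and (K2) pass to integrable functions with compact support. For (K1), approximate $g$ by $g\chi_{\{|g|\le k\}}$. For (K2), truncate $v$ in the same way and subtract the mean on $I$. In each case take a subsequence whose images converge a.e., and for (K2) apply Fatou's lemma.

The proof of the Lemma now applies to unbounded $g$. The function $u$ is still bounded. The subseries of $\sum v_I$ converge in $L^1$, which again gives $|T\sum v_I|\le\sum|Tv_I|$ a.e.

Finally, let $Q_0\supset\operatorname{supp}f$ as before. There are two cases.

- Suppose $\|b^mf\|_{A,Q_0}<\infty$. For every constant $c$ and $0\le h\le m$ we have $|b-c|^h|f|\le C_{c,m}(1+|b|^m)|f|$. So all the numbers $a_h$ are finite, and Section 4 applies unchanged.
- Suppose $\|b^mf\|_{A,Q_0}=\infty$. Since $f$ is bounded, $\|(b-b_Q)^mf\|_{A,Q}=\infty$ for every cube $Q\supset Q_0$. The cubes of $\mathcal D_1$ containing $Q_0$ form an increasing chain, which is $\frac12$-sparse and covers $\mathbb R^n$. With this family as $\mathcal S_1$, the right side of (2) is identically infinite, and there is nothing to prove.

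This completes the proof for all $b\in L^1_{\rm loc}$.
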